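\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\sym{\operatorname{sym}}
\renewcommand\div{\operatorname{div}}
\newcommand\curl{\operatorname{curl}}
\newcommand\inc{\operatorname{inc}}
\newcommand\air{\operatorname{airy}}
\newcommand\deff{\operatorname{def}}
\newcommand\R{\mathbb{R}}
\newcommand\VV{\mathbb{V}}
\newcommand\Sy{\mathbb{S}}
\newcommand\PP{\mathscr{P}}
\newcommand\DD{\mathscr{D}}

\begin{document}

\title{Poincar\'e path integrals for elasticity from Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christiansen, Hu and Sande that three explicit path integrals $\PP$ form a null-homotopy, $\DD\PP+\PP\DD=\mathrm{id}$, of the elasticity complex. The proof rests on a second-order analogue of Cartan's formula, which consists of two identities for Christoffel symbols and their adjoints. It turns the homotopy relations into Taylor's formula along a ray. Neither the Bernstein-Gelfand-Gelfand construction nor the Poincar\'e lemma for differential forms is used. The relation $\PP^2=0$, the preservation of polynomials and the planar case follow from the same formulas.
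\end{abstract}

\noindent Keywords: Poincar\'e operator, elasticity complex, Cartan's formula, Ces\`aro-Volterra path integral

\section{Introduction}

Let $\Omega\subset\R^n$ be open and star-shaped with respect to the origin. The de Rham complex
\[
0\longrightarrow\R\longrightarrow\Lambda^0(\Omega)\xrightarrow{\ d\ }\Lambda^1(\Omega)\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }\Lambda^n(\Omega)\longrightarrow0
\]
has Poincar\'e operators $\mathfrak p$, given by integrals along rays, such that $d\mathfrak p+\mathfrak pd=\mathrm{id}$ in positive degrees. The usual proof has two steps (see, e.g., \cite[Section 3.2]{CM}). Write $\kappa$ for contraction with $x$, and let the Euler operator $N=x\cdot\nabla$ act on coefficients. First, Cartan's formula gives
\begin{equation}\label{cartan1}
d\kappa+\kappa d=N+k\qquad\text{on }\Lambda^k(\Omega).
\end{equation}
Second, $N+k$ generates the dilations $t^k\omega(tx)$, so one can apply the fundamental theorem of calculus in $t$.

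In three dimensions, let $\VV$ denote the vectors and $\Sy$ the symmetric matrices. Displacements, strains, stresses and loads are linked by the elasticity complex
\begin{equation}\label{complex}
0\to\mathrm{RM}\to C^\infty(\Omega;\VV)\xrightarrow{\deff}C^\infty(\Omega;\Sy)\xrightarrow{\inc}C^\infty(\Omega;\Sy)\xrightarrow{\div}C^\infty(\Omega;\VV)\to0 ,
\end{equation}
where $\mathrm{RM}=\{a+b\wedge x: a,b\in\VV\}$ is the space of rigid motions. We write $\DD$ for any of its three differential operators. Christiansen, Hu and Sande \cite{CHS} found explicit Poincar\'e operators for \eqref{complex}. Their proof follows the Bernstein-Gelfand-Gelfand (BGG) construction \cite{Eastwood}: it builds a homotopy for a twisted complex of vector-valued forms, carries it through four further complexes, and translates the result into matrices. The contrast with the de Rham case suggests two questions:
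\begin{itemize}
\item Does \eqref{complex} have a Cartan formula of its own?
\item Does that formula produce the path integrals of \cite{CHS}?
\end{itemize}
Both answers are yes, once we allow a formula of second order. We exhibit operators $Q$, with coefficients quadratic in $x$, such that
\begin{equation}\label{cartan2}
\DD Q+Q\DD=(N+w)(N+w-1),
\end{equation}
where $w=0,1,3,4$ on the four function spaces of \eqref{complex}. On the dilated field $t^wf(tx)$ the right-hand side acts as $t^2\partial_t^2$. The homotopy relations are therefore Taylor's formula with integral remainder, and the factor $1-t$ in the path integrals is the Taylor kernel. Only the first two cases of \eqref{cartan2} need a computation, because the last two are their adjoints.

The first of the three path integrals is due to Ces\`aro and Volterra \cite{Cesaro,Volterra}. After \cite{CHS}, \v Cap and Hu \cite{CH} streamlined the BGG argument and extended it to bounded operators on Sobolev spaces and to other complexes. Lloria and Kolev \cite{LK} replace BGG by the generalized complexes of Dubois-Violette and Henneaux. They give a homotopy formula that recovers the Ces\`aro-Volterra integral, and they treat stress potentials through a dual complex. Chen and Huang \cite{ChenHuang} construct a polynomial Koszul complex for \eqref{complex} with purely algebraic operators, without homotopy identities.

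Several of our ingredients are known. The expression of the second derivatives of a displacement through first derivatives of its strain is classical, for instance in proofs of Korn's inequality \cite{DL}. Contracting Christoffel symbols and curvature twice with $x$ is familiar from normal coordinates. A duality between the Koszul operators is noted in \cite[Remark 2]{CHS}, as a by-product of the formulas there. Duality is also how Bogovski\u{\i} operators are related to Poincar\'e operators in \cite{CM}, and how solution operators for divergence equations are related to recovery along curves in \cite{IMOT}. An expression of the same shape as our $Q_3$ occurs in the right inverse of the symmetric divergence in \cite{IO}. What we add is the self-dual identity \eqref{cartan2} for the whole complex, and the proof that it gives. No result from these works is used in that proof.

Section \ref{sec:notation} fixes the notation and Section \ref{sec:results} states the results. We prove \eqref{cartan2} in Section \ref{sec:cartan} and integrate it in Section \ref{sec:derivation}. Section \ref{sec:2D} treats the planar complex, and Section \ref{sec:conclusion} concludes.

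\section{Notation and Preliminaries}\label{sec:notation}

Until Section \ref{sec:2D}, $\Omega\subset\R^3$ is open and star-shaped with respect to $0$; the case $\Omega=\R^3$ is included. All fields are smooth, and repeated indices are summed. With $\epsilon$ the permutation symbol,
\[
(\deff u)_{ij}=\tfrac12(\partial_iu_j+\partial_ju_i),\qquad
(\inc E)_{ij}=\epsilon_{iab}\epsilon_{jcd}\,\partial_a\partial_cE_{bd},\qquad
(\div V)_i=\partial_jV_{ij}.
\]
We put $(a\otimes b)_{ij}=a_ib_j$ and $\sym W=\frac12(W+W^T)$. A curl or cross product written to the left of a matrix acts on its columns. Written to the right, it is the same operation applied to the rows:
\begin{equation}\label{conv}
\begin{aligned}
(\nabla\times W)_{ij}&=\epsilon_{iab}\,\partial_aW_{bj},\qquad&
(W\times\nabla)_{ij}&=\epsilon_{jab}\,\partial_aW_{ib},\\
(x\wedge W)_{ij}&=\epsilon_{iab}\,x_aW_{bj},&
(W\wedge x)_{ij}&=\epsilon_{jab}\,x_aW_{ib}.
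\end{aligned}
\end{equation}
We shall use the contraction rule
\begin{equation}\label{eps}
\epsilon_{iab}\epsilon_{bcd}=\delta_{ic}\delta_{ad}-\delta_{id}\delta_{ac}.
\end{equation}
The Euler operator $N=x_k\partial_k$ acts componentwise and satisfies
\begin{equation}\label{euler}
x_kx_l\,\partial_k\partial_lf=N(N-1)f,\qquad \partial_k(x_kf)=(N+3)f .
\end{equation}
Finally, $\mathcal H_r(\VV)$ and $\mathcal H_r(\Sy)$ denote the fields whose entries are homogeneous polynomials of degree $r$.

\section{Main results: Poincar\'e operators for the elasticity complex}\label{sec:results}

The following is \cite[Theorem 1]{CHS}, stated on any star-shaped domain and with the rigid motion made explicit. Two signs are fixed as explained in Remark \ref{rem:signs}.

\begin{theorem}\label{thm:main}
For $E,V\in C^\infty(\Omega;\Sy)$ and $v\in C^\infty(\Omega;\VV)$, define
\begin{align*}
\PP_1E&:=\int_0^1E(tx)\,x\,dt-\int_0^1(1-t)\,\big(x\wedge(\nabla\times E)(tx)\big)\,x\,dt,\\
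\PP_2V&:=x\wedge\Big(\int_0^1t(1-t)\,V(tx)\,dt\Big)\wedge x,\\
\PP_3v&:=\sym\bigg(\int_0^1t^2\,x\otimes v(tx)\,dt-\Big(\int_0^1t^2(1-t)\,\big(x\otimes v(tx)\big)\wedge x\,dt\Big)\times\nabla\bigg).
\end{align*}
Then, for all such $E,V,v$ and all $u\in C^\infty(\Omega;\VV)$,
\begin{equation}\label{main}
\begin{aligned}
\PP_1\deff u&=u-u(0)-\tfrac12(\curl u)(0)\wedge x,\\
\deff\PP_1E+\PP_2\inc E&=E,\\
\inc\PP_2V+\PP_3\div V&=V,\\
\div\PP_3v&=v.
\end{aligned}
\end{equation}
In particular, $\PP_1\deff u-u\in\mathrm{RM}$. Moreover, $\inc E=0$ implies $E=\deff\PP_1E$, and $\div V=0$ implies $V=\inc\PP_2V$.
\end{theorem}

\begin{remark}[Signs]\label{rem:signs}
The operator $\PP_1$ is the Ces\`aro-Volterra integral along the segment from $0$ to $x$. Indeed, by \eqref{eps},
\begin{equation}\label{CV}
(\PP_1E)_i=\int_0^1\Big(E_{il}(tx)+(1-t)\,x_k\,(\partial_kE_{il}-\partial_iE_{kl})(tx)\Big)x_l\,dt .
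\end{equation}
This is the index formula given in the introduction of \cite{CHS} and identified there with $\PP_1$. In the vector form of $\PP_1$, the arXiv text of \cite{CHS} prints a plus sign between the two integrals. The minus sign, which also appears in \cite[Section 1]{LK}, is necessary: for $u=(x_2^2,0,0)$ the plus sign would give $\PP_1\deff u=(0,x_1x_2,0)$.

Also, \cite{CHS} defines $W\wedge x$ in words only. It has to be oriented like $W\times\nabla$, as in \eqref{conv}, since the opposite orientation would give $\inc\PP_2I=-I$ for the identity matrix $I$. With \eqref{conv}, our $\PP_2$ and $\PP_3$ are exactly the formulas of \cite{CHS}.
\end{remark}

We also recover the two further properties stated in \cite[Theorems 2 and 3]{CHS}.

\begin{theorem}\label{thm:props}
We have $\PP_1\PP_2=0$ and $\PP_2\PP_3=0$. For every $r\ge0$,
\[
\PP_1\mathcal H_r(\Sy)\subset\mathcal H_{r+1}(\VV),\qquad
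\PP_2\mathcal H_r(\Sy)\subset\mathcal H_{r+2}(\Sy),\qquad
\PP_3\mathcal H_r(\VV)\subset\mathcal H_{r+1}(\Sy).
\]
\end{theorem}

Both theorems are proved in Section \ref{sec:derivation}.

\section{A second-order Cartan formula}\label{sec:cartan}

The linearized Christoffel symbols of a symmetric field $E$ are
\[
\Gamma_{ikl}:=\partial_kE_{il}+\partial_lE_{ik}-\partial_iE_{kl}.
\]
The role of $\kappa$ in \eqref{cartan1} is taken by the three operators
\begin{align*}
(Q_1E)_i&:=x_kx_l\,\Gamma_{ikl}=x_kx_l\,(2\partial_kE_{il}-\partial_iE_{kl}),\\
Q_2V&:=x\wedge V\wedge x,\\
(Q_3v)_{ij}&:=\partial_k\big(x_kx_iv_j+x_kx_jv_i-x_ix_jv_k\big).
\end{align*}
Like $\PP_1,\PP_2,\PP_3$, they go one step to the left in \eqref{complex}.

\begin{lemma}\label{lem:cartan}
On the four function spaces of \eqref{complex}, respectively,
\begin{align}
Q_1\deff&=N(N-1),\label{c0}\\
\deff Q_1+Q_2\inc&=(N+1)N,\label{c1}\\
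\inc Q_2+Q_3\div&=(N+3)(N+2),\label{c2}\\
\div Q_3&=(N+4)(N+3).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
If $E=\deff u$, then $\Gamma_{ikl}=\partial_k\partial_lu_i$, and \eqref{c0} follows from \eqref{euler}.

For general $E$ we have $\partial_j(Q_1E)_i=2x_k\Gamma_{ijk}+x_kx_l\,\partial_j\Gamma_{ikl}$ and $\Gamma_{ijk}+\Gamma_{jik}=2\partial_kE_{ij}$. Symmetrizing in $i,j$ gives
\[
(\deff Q_1E)_{ij}=2NE_{ij}+x_kx_l\big(\partial_j\partial_kE_{il}+\partial_i\partial_kE_{jl}-\partial_i\partial_jE_{kl}\big).
\]
Applying \eqref{eps} once to the columns and once to the rows gives
\begin{equation}\label{curv}
(Q_2\inc E)_{ij}=x_kx_l\big(\partial_k\partial_lE_{ij}-\partial_j\partial_kE_{il}-\partial_i\partial_kE_{jl}+\partial_i\partial_jE_{kl}\big).
\end{equation}
The sum is $2NE_{ij}+N(N-1)E_{ij}$, which proves \eqref{c1}.

Now take formal adjoints for the pairings $\int u_iv_i\,dx$ of vector fields and $\int E_{ij}V_{ij}\,dx$ of symmetric fields, with one factor compactly supported in $\Omega$. From the definitions and \eqref{euler},
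\[
\deff^*=-\div,\qquad \inc^*=\inc,\qquad Q_2^*=Q_2,\qquad N^*=-(N+3).
\]
Furthermore $Q_1^*=-Q_3$, because for symmetric $E$
\[
\int v_i\,x_kx_l(2\partial_kE_{il}-\partial_iE_{kl})\,dx
=-\int E_{ij}\,\partial_k(2x_kx_jv_i-x_ix_jv_k)\,dx
=-\int E_{ij}(Q_3v)_{ij}\,dx .
\]
Hence the adjoint of \eqref{c1} is \eqref{c2}, and the adjoint of \eqref{c0} is \eqref{c3}.
\end{proof}

\section{Derivation of the Poincar\'e operators}\label{sec:derivation}

\subsection{Taylor's formula along rays}\label{sec:taylor}

Give the four function spaces of \eqref{complex} the weights $w=0,1,3,4$, and define on each of them
\[
(\rho_tf)(x):=t^wf(tx),\qquad 0\le t\le1 .
\]
Each $\DD$ raises the weight by its order, so $\DD\rho_t=\rho_t\DD$. The chain rule gives $t\partial_t\rho_tf=(N+w)\rho_tf$. Therefore Lemma \ref{lem:cartan} yields
\begin{equation}\label{ode}
t^2\partial_t^2\rho_tf=(N+w)(N+w-1)\rho_tf=(\DD Q+Q\DD)\rho_tf .
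\end{equation}
Here $Q=0$ on the first space and $\DD=0$ on the last. Define
\begin{equation}\label{H}
H_mf:=\int_0^1(1-t)\,t^{-2}\,Q_m\rho_tf\,dt,\qquad m=1,2,3 .
\end{equation}
The integrand is smooth on $[0,1]\times\Omega$. For $m=2,3$ this holds because $w\ge2$, and for $m=1$ because $(Q_1\rho_tE)_i=t^2x_kx_l\Gamma_{ikl}(tx)$. We may thus differentiate under the integral sign. By \eqref{ode} and Taylor's formula,
\begin{equation}\label{taylor}
(\DD H+H\DD)f=\int_0^1(1-t)\,\partial_t^2\rho_tf\,dt=f-\big(\rho_tf+\partial_t\rho_tf\big)\big|_{t=0}.
\end{equation}
The subtracted term is $u(0)+x_k(\partial_ku)(0)$ for $f=u$ of weight $0$. It is $E(0)$ for $f=E$ of weight $1$, and it vanishes for the weights $3$ and $4$.

\subsection{Poincar\'e operators on the elasticity complex}\label{sec:identify}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that
\begin{equation}\label{PH}
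\PP_1E=H_1E+E(0)x,\qquad \PP_2=H_2,\qquad \PP_3=H_3 .
\end{equation}
Indeed, the four cases of \eqref{taylor} then become \eqref{main}, since
\[
x_k(\partial_ku)(0)-(\deff u)(0)\,x=\tfrac12(\curl u)(0)\wedge x,\qquad \deff\big(E(0)x\big)=E(0).
\]

The equality $\PP_2=H_2$ holds by definition. For $\PP_1$, integrate by parts:
\[
\int_0^1E(tx)\,dt=E(0)+\int_0^1(1-t)\,x_k(\partial_kE)(tx)\,dt .
\]
Inserting this in \eqref{CV} gives $\PP_1E=E(0)x+H_1E$.

For $\PP_3$, put $g:=\int_0^1t^2(1-t)\,v(tx)\,dt$, so that $H_3v=Q_3g$. By \eqref{eps}, the matrix $((x\otimes g)\wedge x)\times\nabla$ has entries $\partial_k(x_ix_jg_k-x_kx_ig_j)$. By \eqref{euler}, $\partial_k(x_kx_ig_j)=x_i(N+4)g_j$. Hence
\[
Q_3g=\sym\Big(x\otimes(N+4)g-\big((x\otimes g)\wedge x\big)\times\nabla\Big).
\]
This equals $\PP_3v$, because another integration by parts gives
\[
(N+4)g=\int_0^1(t^{-1}-1)\,\partial_t\big(t^4v(tx)\big)\,dt=\int_0^1t^2v(tx)\,dt .\qedhere
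\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:props}]
The product rule gives
\[
Q_1E=2N(Ex)-\nabla(x\cdot Ex),\qquad
Q_3g=x\otimes a+a\otimes x\quad\text{with }a=(N+3)g-\tfrac12(\div g)\,x .
\]
The field $E=\PP_2V$ satisfies $E(0)=0$ and $Ex=0$. Then $(\rho_tE)x=0$ for all $t$, so $Q_1\rho_tE=0$, and $\PP_1E=0$ by \eqref{PH}. Next, the field $\PP_3v=Q_3g$ takes the value $t\,(x\otimes a(tx)+a(tx)\otimes x)$ at $tx$. The map $W\mapsto x\wedge W\wedge x$ annihilates this matrix, so $\PP_2\PP_3v=0$.

If $f$ is homogeneous of degree $r$, then $\rho_tf=t^{r+w}f$. So \eqref{H} and \eqref{PH} give
\[
\PP_1E=\frac{Q_1E}{r(r+1)},\qquad \PP_2V=\frac{Q_2V}{(r+2)(r+3)},\qquad \PP_3v=\frac{Q_3v}{(r+3)(r+4)},
\]
except that $\PP_1E=Ex$ when $r=0$. The operators $Q_1,Q_2,Q_3$ raise the degree by $1,2,1$.
\end{proof}

\section{2D elasticity complex}\label{sec:2D}

Let $\Omega\subset\R^2$ be open and star-shaped with respect to $0$. Write $\epsilon_{12}=-\epsilon_{21}=1$, $\epsilon_{11}=\epsilon_{22}=0$ and $x^\perp=(x_2,-x_1)$. The planar complex consists of the operators
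\[
C^\infty(\Omega)\xrightarrow{\air}C^\infty(\Omega;\Sy)\xrightarrow{\div}C^\infty(\Omega;\VV),
\qquad(\air u)_{ij}=\epsilon_{ia}\epsilon_{jb}\,\partial_a\partial_bu .
\]
For a vector field $\phi$, let $\phi\times\nabla$ be the matrix with rows $(-\partial_2\phi_i,\partial_1\phi_i)$. With this orientation, the next statement is \cite[Theorem 5]{CHS}.

\begin{theorem}[2D case]
Define
\begin{align*}
\PP_1V&:=\int_0^1(1-t)\,x^\perp\cdot V(tx)\,x^\perp\,dt,\\
\PP_2v&:=\sym\bigg(\int_0^1t\,v(tx)\otimes x\,dt+\Big(\int_0^1t(t-1)\big(x^\perp\cdot v(tx)\big)x\,dt\Big)\times\nabla\bigg).
\end{align*}
Then, for all smooth $u$, $V$ and $v$ with values in $\R$, $\Sy$ and $\VV$,
\[
\PP_1\air u=u-u(0)-x\cdot\nabla u(0),\qquad \air\PP_1V+\PP_2\div V=V,\qquad \div\PP_2v=v .
\]
\end{theorem}

\begin{proof}
Define $Q_1$ and $Q_3$ by the same index formulas as before, and let $RV:=x^\perp\cdot Vx^\perp$. Then $R\air=N(N-1)$. Since $\epsilon_{ia}\epsilon_{cd}=\delta_{ic}\delta_{ad}-\delta_{id}\delta_{ac}$, the entries of $R^*\air^*E$ are given by the right-hand side of \eqref{curv}. Thus \eqref{c0} and \eqref{c1} remain true with $R^*\air^*$ in place of $Q_2\inc$. Now $N^*=-(N+2)$, so their adjoints are
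\[
\div Q_3=(N+3)(N+2),\qquad \air R+Q_3\div=(N+2)(N+1).
\]
This is \eqref{cartan2} with the weights $w=0,2,3$, and Section \ref{sec:taylor} applies.

Formula \eqref{H} turns $R$ into $\PP_1$. It turns $Q_3$ into the map $v\mapsto Q_3g$, where $g=\int_0^1t(1-t)\,v(tx)\,dt$. As in Section \ref{sec:identify},
\[
Q_3g=\sym\Big(x\otimes(N+3)g-\big((x^\perp\cdot g)\,x\big)\times\nabla\Big),\qquad (N+3)g=\int_0^1t\,v(tx)\,dt .
\]
Hence $Q_3g=\PP_2v$, and \eqref{taylor} gives the three identities.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The Poincar\'e operators for elasticity can be obtained in the same two steps as those for differential forms. Cartan's formula is replaced by Lemma \ref{lem:cartan}, and the fundamental theorem of calculus by Taylor's formula. The rigid motion in \eqref{main} is what remains of the Taylor polynomial at the base point.

The BGG approach of \cite{CHS,CH} covers other complexes as well, and in \cite{CH} it yields bounded operators on Sobolev spaces. We have not addressed those extensions. It would be interesting to know which other BGG complexes have an equally explicit Cartan formula, with a polynomial in $N$ on the right-hand side.

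\begin{thebibliography}{99}

\bibitem{CH} A. \v Cap and K. Hu. Bounded Poincar\'e operators for twisted and BGG complexes. \emph{J. Math. Pures Appl.}, 179:253--276, 2023. arXiv:2304.07185.

\bibitem{Cesaro} E. Ces\`aro. Sulle formole del Volterra, fondamentali nella teoria delle distorsioni elastiche. \emph{Rend. Accad. Sci. Fis. Mat. Napoli}, 12:311--321, 1906.

\bibitem{ChenHuang} L. Chen and X. Huang. A finite element elasticity complex in three dimensions. \emph{Math. Comp.}, 91:2095--2127, 2022. arXiv:2106.12786.

\bibitem{CHS} S. H. Christiansen, K. Hu and E. Sande. Poincar\'e path integrals for elasticity. \emph{J. Math. Pures Appl.}, 135:83--102, 2020. Our references are to the text of arXiv:1801.07058.

\bibitem{CM} M. Costabel and A. McIntosh. On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. \emph{Math. Z.}, 265:297--320, 2010.

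\bibitem{DL} G. Duvaut and J.-L. Lions. \emph{Inequalities in Mechanics and Physics}. Springer, 1976.

\bibitem{Eastwood} M. Eastwood. A complex from linear elasticity. \emph{Rend. Circ. Mat. Palermo (2) Suppl.}, 63:23--29, 2000.

\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao. Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory. arXiv:2509.04617, 2025.

\bibitem{IO} P. Isett and S.-J. Oh. On nonperiodic Euler flows with H\"older regularity. \emph{Arch. Ration. Mech. Anal.}, 221:725--804, 2016.

\bibitem{LK} R. Lloria and B. Kolev. The linear Elasticity complex: a natural formulation. arXiv:2604.24424, 2026.

\bibitem{Volterra} V. Volterra. Sur l'\'equilibre des corps \'elastiques multiplement connexes. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 24:401--517, 1907.

\end{thebibliography}

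\end{document}
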